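\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\hat}{\widehat}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asmp}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp large deviations for occupation and waiting times]{Sharp large deviations for occupation and waiting times under general initial distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact lower tails in the Dynkin--Lamperti, Darling--Kac and Lamperti limit theorems for infinite ergodic transformations, under general initial distributions and for all tail indices $\alpha\in[0,1]$. For the last visit time we characterize the initial distributions for which the expected asymptotics hold, and we settle two questions of Sera. For occupation times we use an anti-clustering condition, which is also necessary in the Darling--Kac case when $\alpha<1$, and we need no balance between the rays. For interval maps with two indifferent fixed points, all three estimates hold for every Riemann integrable initial density, with constants independent of the density.
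\end{abstract}

\subjclass{Primary 37A40; Secondary 37A50, 60F10}
\keywords{infinite ergodic theory, large deviations, Darling--Kac theorem, generalized arcsine laws, randomly stopped sums}

\maketitle

\section{Introduction}

The Darling--Kac theorem and the two generalized arcsine laws of infinite ergodic theory \cite{Aa81,Tha98,Tha02,TZ,Zwe07} hold, with the same limits, for every absolutely continuous initial distribution. Sera \cite{Sera}, following work on diffusions \cite{KY}, studied the corresponding lower tails for tail indices $\alpha\in(0,1)$. Each exact estimate in \cite{Sera} concerns one special initial distribution and its forward images. For other distributions only upper and lower bounds were obtained. Mori, Noba and Sera \cite{MNS} have since treated the last visit time for subordinators and Markov processes. Our aim is to find out how far the exact estimates are independent of the initial distribution, and which hypotheses they need. We begin with the standard example.

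\begin{Ex}[Known results for Boole's transformation]\label{Ex:known}
Let $Tx=x(1-x)/(1-x-x^2)$ on $[0,1/2]$ and $Tx=1-T(1-x)$ on $(1/2,1]$. Put
\[
A_0=[0,\sqrt2-1),\qquad Y=[\sqrt2-1,2-\sqrt2],\qquad A_1=(2-\sqrt2,1].
\]
Let $S_n^A$ count the visits to $A$ at times $1,\dots,n$, and let $Z_n$ be the time of the last visit to $Y$ up to time $n$. Under any absolutely continuous probability $\nu$, the variable $S_n^Y/\sqrt n$ has a half-normal limit law, while $Z_n/n$ and $S_n^{A_i}/n$ have the arcsine limit law. Suppose that $\nu$ has a Riemann integrable density which vanishes near $0$ and $1$. By \cite[Example 1.2]{Sera}, if $m\to\infty$ and $m/n\to0$, then each of
\[
\nu(S_n^Y\le\sqrt m),\qquad \nu(Z_n\le m),\qquad \nu(S_n^{A_i}\le m)
\]
lies between two multiples of $\sqrt{m/n}$, with constants which may depend on $\nu$.
\end{Ex}

For this map our results read as follows.

\begin{Ex}[Exact estimates for Boole's transformation]\label{Ex:new}
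Let $\nu$ have any Riemann integrable density on $[0,1]$; Lebesgue measure is allowed. If $m\to\infty$ and $m/n\to0$, then
\[
\nu(S_n^Y\le\sqrt m)\sim\sqrt{\frac mn},\qquad
\nu(Z_n\le m)\sim\nu(S_n^{A_i}\le m)\sim\frac2\pi\sqrt{\frac mn}.
\]
Thus both arcsine laws hold with relative error tending to $0$ as $m\to\infty$, uniformly in $n\ge m$. A singular density produces a second term. If $\nu([0,x])=x^\beta$ with $0<\beta<1$, then
\[
\nu(Z_n\le m)\sim\nu(S_n^{A_1}\le m)\sim\frac2\pi\sqrt{\frac mn}+(2n)^{-\beta/2}.
\]
\end{Ex}

In the abstract setting we prove three theorems, which contain Theorems 3.1, 3.9 and 3.13 of \cite{Sera}. (We use the numbering of the arXiv version.)
\begin{itemize}
\item Theorem \ref{Thm:Z} gives a necessary and sufficient condition on $\nu$ for the Dynkin--Lamperti estimate, assuming only regular variation. Together with Corollary \ref{Cor:Z} it answers the question in \cite[Remark 3.4]{Sera} about other initial distributions. Theorem \ref{Thm:Q} shows that the lower bound asked about after \cite[Theorem 3.7]{Sera} is false, and that it becomes true for bounded entrance densities.
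\item Theorem \ref{Thm:SY} extends the Darling--Kac estimate to general $\nu$. For $\alpha<1$ it identifies exactly the systems in which this estimate holds.
\item Theorem \ref{Thm:SA} extends the Lamperti estimate to general $\nu$ and to rays with different indices. In the latter case it also covers deviations of order $n$.
\end{itemize}
The indices $\alpha=0$ and $\alpha=1$ are included. The second is the index of a generic $C^2$ indifferent fixed point; see \cite{KS} for other deviation estimates for waiting times in that case. For occupation times with $\alpha=1$ we prove only that our hypotheses on the system are sufficient.

For $Z_n$ we decompose according to the last visit, as in \cite{Tha98,MNS}. For occupation times we rewrite the event as an upper tail event for a randomly stopped Birkhoff sum of the first return map, and show that a single large summand causes it. This principle is classical for independent summands \cite{GM}, and for $\alpha=1$ we borrow the truncation argument of Fuk and Nagaev \cite{FN}. Anti-clustering conditions are a standard tool for stationary sums with a non-random number of terms \cite{DH,MW}; see \cite{IT,FFMT} for such sums in dynamics. Here the number of terms is random, and the initial distribution is not stationary. We handle both points with renewal operators (compare \cite[\S3.8]{Aa97} and \cite{MT}). An $L^\infty$ coboundary estimate replaces the $L^1$ argument of \cite{Zwe07}, and no spectral gap is used.

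Section \ref{Sec:Pre} fixes notation, and Section \ref{Sec:Main} states the results. Section \ref{Sec:Ana} contains the estimates for renewal operators and stopped sums. The theorems are proved in Sections \ref{Sec:Z} and \ref{Sec:S}, and applied to interval maps in Section \ref{Sec:Thaler}.

\section{Preliminaries}\label{Sec:Pre}

Throughout, $T$ is a conservative, ergodic, measure-preserving transformation (CEMPT) of a $\sigma$-finite space $(X,\mathcal A,\mu)$ with $\mu(X)=\infty$. Its transfer operator is $\hat T$, and $d\mu_u=u\,d\mu$. We fix a set $Y$ of finite positive measure and rescale $\mu$ so that $\mu(Y)=1$. Put
\begin{gather*}
\varphi(x)=\min\{k\ge1:T^kx\in Y\},\qquad \psi(x)=\min\{k\ge0:T^kx\in Y\},\\
Z_n(x)=\max\{k\le n:T^kx\in Y\},\qquad S_nf=\sum_{k=1}^nf\circ T^k,\qquad S_n^A=S_n1_A,
\end{gather*}
with $\max\emptyset=0$. The first return map $F=T^\varphi$ preserves $\mu|_Y$. Let $P$ be its transfer operator, so that $P1=1$ and $P(u\cdot v\circ F)=vPu$. Let $M_N=N^{-1}\sum_{k<N}P^k$. We write $\int g$ for $\int_Yg\,d\mu$, and $\|\cdot\|$ for the norm of $L^\infty(Y)$ and of operators on it. Functions on $Y$ are extended by $0$.

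A \emph{clock} is a measurable function $\xi:Y\to[0,\infty)$ which is not a.e.\ zero. We set $\xi_k=\sum_{j<k}\xi\circ F^j$ and, for $t>0$,
\begin{gather*}
q^\xi(t)=\mu(Y\cap\{\xi>t\}),\qquad w^\xi(t)=\int\xi\wedge t,\qquad b^\xi(t)=\frac t{w^\xi(t)},\\
H^\xi_t=\frac{P(\xi\wedge t)}{w^\xi(t)},\qquad U^\xi_tu=\sum_{k\ge0}P^k(u1_{\{\xi_k\le t\}}).
\end{gather*}
Both $w^\xi$ and $b^\xi$ are non-decreasing, $1\le b^\xi(t)\to\infty$, and
\begin{equation}\label{eq:b}
b^\xi(\lambda t)\le(1\vee\lambda)\,b^\xi(t)\qquad(\lambda,t>0).
\end{equation}
Let $\RV_\rho$ be the class of functions regularly varying at $\infty$ with index $\rho$; see \cite{BGT}. If $w^\xi\in\RV_{1-\gamma}$ with $\gamma\in[0,1]$, put
\[
a^\xi(t)=\frac{b^\xi(t)}{\Gamma(1+\gamma)\Gamma(2-\gamma)}.
\]
By Karamata's theorem, $q^\xi\in\RV_{-\gamma}$ implies $w^\xi\in\RV_{1-\gamma}$ and $q^\xi(t)b^\xi(t)\to1-\gamma$. For $\gamma<1$ the two regular variation conditions are equivalent.

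We omit the superscript when the clock is $\varphi|_Y$. Then $w(n)$ is the wandering rate of $Y$, and $U_mu=\sum_{k\le m}\hat T^ku$ on $Y$ for $u$ supported on $Y$. By \cite[(2.3)]{TZ} we have $\hat T^k1_{\{\psi=k\}}=P1_{\{\varphi>k\}}$, so the $H_n$ are the entrance densities used in \cite{Sera}. If $w(n)\sim n^{1-\alpha}\ell(n)$ with $0<\alpha<1$ and $\ell$ slowly varying, then
\begin{equation}\label{eq:aq}
a(m)q(n)\sim\frac{\sin(\pi\alpha)}{\pi\alpha}\Big(\frac mn\Big)^\alpha\frac{\ell(n)}{\ell(m)}\qquad(m,n\to\infty).
\end{equation}
The set $Y$ is \emph{uniform} for a probability density $u$ on $X$ if $a(m)^{-1}\sum_{k\le m}\hat T^ku\to1$ in $L^\infty(Y)$. It is a \emph{Darling--Kac set} if this holds for $u=1_Y$. Under regular variation these are the usual notions \cite[Proposition 3.8.7]{Aa97}.

\begin{Def}\label{Def}
\leavevmode
\begin{enumerate}
\item A clock $\xi$ is \emph{tame} if $\|U^\xi_t1\|=O(b^\xi(t))$ as $t\to\infty$.
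\item Let $w^\xi$ be regularly varying. A probability density $G$ on $Y$ is \emph{$\xi$-uniform} if $\|U^\xi_tG/a^\xi(t)-1\|\to0$. Such a $G$ is bounded, as $G\le U_t^\xi G$.
\item A clock $\eta$ with $q^\eta\in\RV_{-\alpha}$, $\alpha\in[0,1)$, is \emph{non-clustering} if
\[
\mu(\eta_k>t,\ \eta\circ F^k>t)=o(q^\eta(t))\qquad(t\to\infty,\ kq^\eta(t)\to0).
\]
For $\alpha=1$ we require instead that $\|P1_{\{\eta>t\}}\|=O(q^\eta(t))$.
\item A probability $\nu=\mu_u$ on $X$ is \emph{regular} if the series
\[
G^\nu=\sum_{k\ge0}G^\nu_k,\qquad G^\nu_k=\hat T^k(u1_{\{\psi=k\}}),
\]
converges in $L^\infty(Y)$.
\end{enumerate}
\end{Def}

A limit relation in two parameters, as in (3), is always required along every sequence of pairs with the indicated properties. The function $G^\nu$ is the density of the entrance point $T^\psi$ under $\nu$. If $u$ is bounded and supported on $Y$, then $\nu$ is regular and $G^\nu=u$.

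The following criteria, proved in Section \ref{Sec:Ana}, connect these notions with the hypotheses of \cite{TZ,Zwe07,Sera}.

\begin{Prop}\label{Prop}
Let $\xi$ be a clock.
\begin{enumerate}
\item If there are $K\ge1$ and $c>0$ with $M_KH^\xi_t\ge c$ for all large $t$, then $\xi$ is tame.
\item Let $\xi$ be tame and $w^\xi\in\RV_{1-\gamma}$. A bounded probability density $G$ on $Y$ is $\xi$-uniform if
\[
\inf_N\limsup_{t\to\infty}\|M_N(G-H^\xi_t)\|=0.
\]
\item Let $\xi$ be tame and $\|H^\xi_t\|=O(1)$. If $g\in L^\infty(Y)$ and $\|U^\xi_tg\|=o(b^\xi(t))$, then $\|M_Ng\|\to0$.
\item Let $q^\xi\in\RV_{-\alpha}$ with $\alpha<1$. If $\|H^\xi_t\|=O(1)$, or if some density is $\xi$-uniform, then $\xi$ is non-clustering.
\end{enumerate}
\end{Prop}

\section{Main results}\label{Sec:Main}

\subsection{Estimates related to the Dynkin--Lamperti generalized arcsine law}

We ask when
\begin{equation}\label{eq:DL}
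\nu(Z_n\le m)\sim a(m)q(n)\qquad(m\to\infty,\ m/n\to0).
\end{equation}
In view of \eqref{eq:aq}, Theorem 3.1 of \cite{Sera} is \eqref{eq:DL} for $\nu=\mu_H$. It assumes $q\in\RV_{-\alpha}$ with $0<\alpha<1$ and the following two conditions, whose labels we keep.
\begin{enumerate}
\item[(A3)] There are $C,K$ with $C\sum_{k\le K}\hat T^kH_n\ge1_Y$ for all large $n$.
\item[(A4)] $H_n$ converges in $L^\infty(Y)$ to a function $H$.
\end{enumerate}

\begin{Thm}\label{Thm:Z}
Let $q\in\RV_{-\alpha}$ with $\alpha\in[0,1]$, and let $\nu=\mu_u$ be any absolutely continuous probability on $X$. Then \eqref{eq:DL} holds if and only if both
\begin{gather}
\nu(\psi>n)=O(q(n))\qquad(n\to\infty),\label{eq:tail}\\
\int_{Y\cap\{\varphi>n\}}\sum_{k=0}^m\hat T^ku\,d\mu\sim a(m)q(n)\qquad(m\to\infty,\ m/n\to0).\label{eq:avg}
\end{gather}
Under \eqref{eq:avg} alone, we have in the same range
\begin{equation}\label{eq:DL2}
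\nu(Z_n\le m)=\nu(\psi>n)+(1+o(1))\,a(m)q(n).
\end{equation}
Condition \eqref{eq:avg} holds if $Y$ is uniform for $u$. This is the case if $\varphi$ is tame, $\nu$ is regular and $G^\nu$ is $\varphi$-uniform.
\end{Thm}

\begin{Cor}\label{Cor:Z}
Let $q\in\RV_{-\alpha}$ with $\alpha\in[0,1]$, and assume \textup{(A3)} and \textup{(A4)}. A bounded probability density $G$ on $Y$ is $\varphi$-uniform if and only if $\|M_N(G-H)\|\to0$. Hence \eqref{eq:DL} holds for every regular $\nu$ which satisfies \eqref{eq:tail} and $\|M_N(G^\nu-H)\|\to0$.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{Cor:Z} by using Theorem \ref{Thm:Z}]
On $Y$ we have
\[
\sum_{k\le K}\hat T^kH_n=U_KH_n\le(K+1)M_{K+1}H_n,
\]
and $H_t$ is a convex combination of $H_{\lfloor t\rfloor}$ and $H_{\lceil t\rceil}$. So $\varphi$ is tame by Proposition \ref{Prop}(1). Proposition \ref{Prop}(2) gives the ``if'' part, and in particular $H$ is $\varphi$-uniform. For the converse apply Proposition \ref{Prop}(3) to $G-H$.
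\end{proof}

It is asked after \cite[Theorem 3.7]{Sera} whether (A3) without (A4) implies the lower bound \eqref{eq:lower} below. Part (2) of the next theorem shows that it does not. Part (3) shows that under (A3) and (A4) one cannot in general replace $H$ by $1_Y$.

\begin{Thm}\label{Thm:Q}
\leavevmode
\begin{enumerate}
\item Let $q\in\RV_{-\alpha}$ with $\alpha\in[0,1]$, and $\|H_n\|=O(1)$. Let $0\le G\in L^1(\mu)$ satisfy $C\sum_{k\le K}\hat T^kG\ge1_Y$ for some $C,K$. Then there is $c>0$ such that
\begin{equation}\label{eq:lower}
\mu_G(Z_n\le m)\ge c\,a(m)q(n)
\end{equation}
for all large $m$ and all $n\ge m$.
\item For each $\alpha\in(0,1)$ there is a system with $q\in\RV_{-\alpha}$, \textup{(A3)} and $H_n\to1_Y$ in every $L^p$, $p<\infty$, for which
\begin{equation}\label{eq:ratio}
\frac{\mu_{1_Y}(Z_n\le m)}{a(m)q(n)},\qquad m=\lfloor\tfrac12\log n\rfloor,
\end{equation}
tends to $0$.
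\item For each $\alpha\in(0,1)$ there is a system with $q\in\RV_{-\alpha}$, \textup{(A3)} and \textup{(A4)} for which \eqref{eq:ratio} has a limit in $(0,1)$.
\end{enumerate}
\end{Thm}

Theorems \ref{Thm:Z} and \ref{Thm:Q} are proved in Section \ref{Sec:Z}.

\begin{Rem}
Bounds on the size of the density never suffice for \eqref{eq:DL}. Suppose that \eqref{eq:DL} holds for $\nu$. Choose $m_j\to\infty$ and $n_j/m_j\to\infty$ so that $E=\bigcup_j\{Z_{n_j}\le m_j\}$ has $\nu(E)<1$. For any $\eps>0$, the probability proportional to $(1+\eps1_E)\nu$ violates \eqref{eq:DL} along $(m_j,n_j)$. The same argument applies to the two estimates below.
\end{Rem}

\subsection{Estimates related to the Darling--Kac theorem}

The estimate in question is now
\begin{equation}\label{eq:DK}
\nu(S_n^Y\le m)\sim m\,q(n)\qquad(m\to\infty,\ m/a(n)\to0).
\end{equation}

\begin{Thm}\label{Thm:SY}
Let $q\in\RV_{-\alpha}$ with $\alpha\in[0,1]$.
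\begin{enumerate}
\item Let $\varphi$ be non-clustering, and let $\nu$ be regular with $\|M_NG^\nu-1\|\to0$. Then \eqref{eq:DK} holds if and only if \eqref{eq:tail} does. If $\nu(\psi>t)$ is regularly varying, then in the same range
\[
\nu(S_n^Y\le m)\sim mq(n)+\nu(\psi>n).
\]
\item Let $\alpha<1$. Then \eqref{eq:DK} holds for $\nu=\mu_{1_Y}$ if and only if $\varphi$ is non-clustering.
\end{enumerate}
\end{Thm}

\begin{Rem}[Comparison with earlier work]
Theorem 3.9 of \cite{Sera} is \eqref{eq:DK} for $\nu=\mu_{1_Y}$, $0<\alpha<1$ and $\|H_n\|=O(1)$. By Proposition \ref{Prop}(4) it is contained in (2). By the same proposition, (2) applies to every Darling--Kac set with $\alpha<1$.
\end{Rem}

\subsection{Estimates related to the Lamperti generalized arcsine law}

Let $X=Y\cup A\cup B$ be a partition with $A\cap T^{-1}B=B\cap T^{-1}A=\emptyset$; the set $A$ may be empty. Let $f:X\to[0,\infty)$ be bounded, measurable and not a.e.\ zero, with $f=0$ on $B$ and $\inf_Af>0$. Consider the clocks
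\begin{equation}\label{eq:clocks}
\xi=S_\varphi f,\qquad \eta=1+(\varphi-1)1_{T^{-1}B}.
\end{equation}
Thus $\eta$ is the time which an excursion from $Y$ spends outside $A$. Our range of parameters is described by the condition
\begin{equation}\label{eq:R}
\frac{L\,b^\xi(m/L)}{b^\eta(r)}\to0,\qquad\text{where}\quad L=L(r)=1+\log\frac1{q^\eta(r)b^\eta(r)}\ \ (\ge1).
\end{equation}
A sequence of pairs $(m,n)$ is \emph{admissible} if $m\to\infty$, $r=n-m\to\infty$, \eqref{eq:R} holds, and, unless $f=1_A$, also $m/n\to0$.

\begin{Thm}\label{Thm:SA}
Let $\alpha,\gamma\in[0,1]$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w^\xi\in\RV_{1-\gamma}$ and $\xi$ is tame;
\item $q^\eta\in\RV_{-\alpha}$ and $\eta$ is non-clustering;
\item $\nu$ is regular and $G^\nu$ is $\xi$-uniform.
\end{enumerate}
Put $d(t)=\nu(B\cap\{\psi>t\})$. Then
\begin{equation}\label{eq:L}
\nu(S_nf\le m)\sim a^\xi(m)\,q^\eta(n-m)
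\end{equation}
holds along all admissible sequences if and only if $d(t)=O(q^\eta(t))$. If $d$ is regularly varying, then along all admissible sequences
\[
\nu(S_nf\le m)\sim a^\xi(m)\,q^\eta(n-m)+d(n-m).
\]
\end{Thm}

Theorems \ref{Thm:SY} and \ref{Thm:SA} are proved in Section \ref{Sec:S}.

\begin{Rem}[The range]\label{Rem:range}
The following facts come from Lemma \ref{Lem:range}. For $\alpha<1$, condition \eqref{eq:R} says only that the right-hand side of \eqref{eq:L} tends to $0$. If $\alpha>0$ and $w^\eta=O(w^\xi)$, every sequence with $m\to\infty$ and $m/n\to0$ is admissible. If $\gamma<\alpha$ and $f=1_A$, then $m=tn$ is admissible, and \eqref{eq:L} becomes
\[
\nu(S_n^A\le tn)\sim\frac{t^\gamma}{(1-t)^\alpha}\,a^\xi(n)q^\eta(n)\qquad(0<t<1).
\]
\end{Rem}

\begin{Rem}[Comparison with earlier work]
In the notation of \cite[Theorem 3.13]{Sera}, take $B=A_d$ and $f=\sum_{i<d}\lambda_i1_{A_i}$. The hypotheses there give
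\[
\frac{P(\xi\wedge t)}{w(t)}\to\widetilde H=\sum_{i<d}\beta_i\lambda_i^\alpha H^{(i)}\quad\text{in }L^\infty(Y),
\]
as well as $M_K\widetilde H\ge c>0$ for some $K$, $q^\eta\sim\beta_dq$ and $\|H^\eta_t\|=O(1)$. By Proposition \ref{Prop}, that theorem is the case $d\nu=\widetilde H\,d\mu/\int\widetilde H$ of \eqref{eq:L}.
\end{Rem}

\section{Analytical tools}\label{Sec:Ana}

\subsection{Renewal operators}

In this subsection we fix a clock $\xi$ and drop it from the notation. Put
\[
R_tu=P(e^{-\xi/t}u),\qquad V_t=\sum_{k\ge0}R_t^k,\qquad \Phi_t=\int(1-e^{-\xi/t})\le\frac1{b(t)}.
\]
Since $R_t^ku=P^k(e^{-\xi_k/t}u)$, we have for $u\ge0$
\begin{equation}\label{eq:UV}
V_tu=\frac1t\int_0^\infty e^{-s/t}U_su\,ds,\qquad P^k1_{\{\xi_k\le t\}}\le eR_t^k1.
\end{equation}
We also use the identity
\begin{equation}\label{eq:mix}
1-e^{-x/t}=t^{-2}\int_0^\infty(x\wedge s)e^{-s/t}\,ds.
\end{equation}
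If $w\in\RV_{1-\gamma}$, it gives $\Phi_t\sim\Gamma(2-\gamma)/b(t)$ by Karamata's Abelian theorem.

\begin{Lem}\label{Lem:exp}
If $\xi$ is tame, there are $c,C>0$ such that for all $t>0$ and $k\ge0$,
\[
\|U_t1\|+\|V_t\|\le Cb(t),\qquad \|R_t^k\|\le Ce^{-ck/b(t)}.
\]
In particular $V_t=(I-R_t)^{-1}$ on $L^\infty(Y)$.
\end{Lem}

\begin{proof}
As $U_t1$ is monotone in $t$ and $b\ge1$, we have $\|U_t1\|\le C_1b(t)$ for all $t>0$. By \eqref{eq:UV} and \eqref{eq:b}, $\|V_t1\|\le2C_1b(t)$. The functions $R_t^k1$ decrease in $k$, so $kR_t^k1\le V_t1$. Hence $\|R_t^k\|=\|R_t^k1\|\le1/2$ for $k=\lceil4C_1b(t)\rceil$. Iterating this bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
(1) Since $1-e^{-x}\ge(1\wedge x)/2$, for each $j<K$ we have
\[
1-R_t^K1\ge P^K\big((1-e^{-\xi/t})\circ F^{K-1-j}\big)\ge\frac{P^jH_t}{2b(t)}.
\]
Averaging over $j$ gives $\|R_t^K\|\le1-c/(2b(t))$ for large $t$. Therefore $\|U_t1\|\le e\|V_t1\|\le2eKb(t)/c$.

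(2) The operator $V_t(P-R_t)$ is positive and maps $1$ to $1$. So $V_t(I-P)=I-V_t(P-R_t)$ has norm at most $2$. Writing $I-M_N=(I-P)N^{-1}\sum_{k<N}\sum_{j<k}P^j$, we get
\[
\|V_t(I-M_N)\|\le N\qquad(t>0).
\]
Let $h_t=(1-R_t1)/\Phi_t$. Then $\Phi_tV_th_t=1$, and hence
\begin{equation}\label{eq:cob}
\|\Phi_tV_tG-1\|\le C\|M_N(G-h_t)\|+N\Phi_t\|G-h_t\|.
\end{equation}
By \eqref{eq:mix}, $h_t$ is the average of the $H_s$ with weight $w(s)e^{-s/t}ds$. The total weight tends to $\infty$, and $\|w(s)H_s\|\le s$. Thus
\[
\limsup_{t\to\infty}\|M_N(G-h_t)\|\le\limsup_{s\to\infty}\|M_N(G-H_s)\|.
\]
When the right-hand side is finite, $\|h_t\|=O(1)$, because $0\le h_t\le NM_Nh_t$. As $\Phi_t\to0$, \eqref{eq:cob} yields $\|\Phi_tV_tG-1\|\to0$.

Now let $t_j\to\infty$, and let $E_j\subset Y$ be any sets of positive measure. The non-decreasing functions
\[
W_j(s)=\frac1{a(t_j)\mu(E_j)}\int_{E_j}U_{st_j}G\,d\mu\qquad(s\ge0)
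\]
have Laplace--Stieltjes transforms
\[
\frac1{a(t_j)\mu(E_j)}\int_{E_j}V_{t_j/\lambda}G\,d\mu\to\Gamma(1+\gamma)\lambda^{-\gamma}\qquad(\lambda>0).
\]
The limit is the transform of $s^\gamma$. The extended continuity theorem \cite[XIII.1, Theorem 2a]{Fel} gives $W_j(1)\to1$. Since $t_j$ and $E_j$ were arbitrary, $G$ is $\xi$-uniform.

(3) By \eqref{eq:UV} and \eqref{eq:b}, $\|V_tg\|=o(b(t))$. We have $g=(I-P)V_tg+(P-R_t)V_tg$, with $\|M_N(I-P)\|\le2/N$ and $\|P-R_t\|\le\|H_t\|/b(t)$. So
\[
\limsup_{N\to\infty}\|M_Ng\|\le\|H_t\|\,\|V_tg\|/b(t),
\]
and we let $t\to\infty$.

(4) Let $kq(t)\to0$, that is, $k=o(b(t))$. Since
\[
\mu(\xi_k>t,\ \xi\circ F^k>t)\le q(t)\|P^k1_{\{\xi_k>t\}}\|,
\]
it suffices to show that this norm tends to $0$. In the first case it is at most $k\|P(1\wedge(\xi/t))\|=k\|H_t\|/b(t)\to0$.

In the second case let $G$ be $\xi$-uniform. By \eqref{eq:UV}, $V_tG\sim\Gamma(1+\alpha)a(t)$ uniformly on $Y$. Also
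\[
V_tG=\sum_{j<k}R_t^jG+R_t^kV_tG\le k\|G\|+\|V_tG\|R_t^k1.
\]
Hence $R_t^k1\to1$ uniformly, and $P^k1_{\{\xi_k>t\}}\le2(1-R_t^k1)$.
\end{proof}

\subsection{Randomly stopped sums}

Let $\xi,\eta$ be any clocks with $w^\xi\in\RV_{1-\gamma}$ and $q^\eta\in\RV_{-\alpha}$, where $\alpha,\gamma\in[0,1]$. We consider sequences of pairs $(m,r)$ with $m\ge1$ and $r\to\infty$. Put
\[
\theta=\frac{b^\xi(m)}{b^\eta(r)},\qquad \rho=q^\eta(r)b^\eta(r),\qquad p=\theta\rho=b^\xi(m)q^\eta(r).
\]
Then $0<\rho\le1$, $\rho\to1-\alpha$ and $L=1+\log(1/\rho)$.

\begin{Lem}\label{Lem:range}
Condition \eqref{eq:R} implies $\theta\to0$, and is equivalent to it if $\alpha<1$. It is preserved if $m$ is decreased or $r$ is multiplied by a positive constant. It holds in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m$ is bounded;
\item $\xi=1$ and $m=o(b^\eta(r))$;
\item $\gamma<\alpha$ and $m=O(r)$;
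\item $\alpha>0$, $w^\eta=O(w^\xi)$ and $m=o(r)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:b}, $b^\xi(m)\le Lb^\xi(m/L)\le Lb^\xi(m)$, and the middle term equals $L\vee m$ if $\xi=1$. Since $\rho$ is slowly varying, $L(\lambda r)\sim L(r)$ and $L=O(\log r)$. If $\alpha<1$, then $L$ is bounded. These facts give everything except (d) for $\alpha=1$.

In that case Potter's bounds give
\[
w^\eta(r)-w^\eta(r/L)\le rq^\eta(r/L)=O(L^2\rho\,w^\eta(r))=o(w^\eta(r)).
\]
So $Lb^\eta(r/L)\sim b^\eta(r)$, while $b^\xi(m/L)=O(b^\eta(m/L))=o(b^\eta(r/L))$.
\end{proof}

For $t\in\mathbb R$ let $\sigma(t)=\min\{k\ge0:\xi_k>t\}$ and $\Lambda_t=\eta_{\sigma(t)}$. These functions are finite a.e.\ on $Y$. The next lemma is the main step for occupation times.

\begin{Lem}[One large summand]\label{Lem:jump}
Let $\xi$ be tame and $\eta$ non-clustering, and assume \eqref{eq:R}. Then, uniformly in measurable $G:Y\to[0,1]$,
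\[
\mu_G(\Lambda_m>r)=\int_{\{\eta>r\}}U^\xi_mG\,d\mu+o(p).
\]
\end{Lem}

\begin{proof}
Write $\sigma=\sigma(m)$, $U=U^\xi_m$, $y=1\wedge(\eta/r)$ and $y^{(k)}=y\circ F^k$. Note that $\int y=1/b^\eta(r)$ and $\|U1\|\le Cb^\xi(m)$. Since $\{k<\sigma\}=\{\xi_k\le m\}$,
\begin{equation}\label{eq:one}
\int G\sum_{k<\sigma}g\circ F^k=\int g\,UG\qquad(g\ge0).
\end{equation}
Let $J$ be the number of $k<\sigma$ with $\eta\circ F^k>r$, and let $D=\{\Lambda_m>r,\ J=0\}$. Then
\[
\int GJ=\int_{\{\eta>r\}}UG\,d\mu,\qquad |1_{\{\Lambda_m>r\}}-J|=(J-1)_++1_D.
\]
For $\delta\in(0,1/2)$ let $D_\delta$ be the part of $D$ on which $y^{(k)}\le1-\delta$ for all $k<\sigma$. By \eqref{eq:one},
\[
\mu(D\setminus D_\delta)\le\|U1\|\big(q^\eta((1-\delta)r)-q^\eta(r)\big)\le(2C\delta+o(1))p.
\]
It therefore suffices to prove, for fixed $\delta$, that
\begin{equation}\label{eq:goal}
\int(J-1)_++\mu(D_\delta)=o(p).
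\end{equation}

\emph{The case $\alpha<1$.} Here $p\sim(1-\alpha)\theta$. Put
\[
W=\sum_{k<\sigma}\big(1\wedge(\eta_k/r)\big)y^{(k)}.
\]
Clearly $(J-1)_+\le W$. On $D_\delta$ take $l<\sigma$ with $\eta_l\le r<\eta_{l+1}$, and let $s=\sum_{k\le l}y^{(k)}>1$. Then
\[
2W\ge s^2-\sum_{k\le l}(y^{(k)})^2\ge s(s-1+\delta)\ge\delta.
\]
So we need only show $\int W=o(\theta)$.

Fix $N$ and $\eps>0$. As $\eta$ is non-clustering and $p\to0$, we have, uniformly in $k\le Nb^\xi(m)$,
\begin{align*}
\int\big(1\wedge(\eta_k/r)\big)y^{(k)}
&\le\mu(\eta_k>\eps r,\ \eta\circ F^k>\eps r)+\eps\int y+\frac{w^\eta(\eps r)}r\\
&=\frac{\eps+\eps^{1-\alpha}+o(1)}{b^\eta(r)}.
\end{align*}
Since $\eps$ is arbitrary, these $k$ contribute $o(\theta)$ to $\int W$. By \eqref{eq:UV} and Lemma \ref{Lem:exp}, the other $k$ contribute at most
\[
\sum_{k>Nb^\xi(m)}\|P^k1_{\{\xi_k\le m\}}\|\int y\le C'e^{-cN}\theta.
\]
Letting $N\to\infty$ proves \eqref{eq:goal}.

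\emph{The case $\alpha=1$.} There is $C_0$ with $\|P1_{\{\eta>t\}}\|\le C_0q^\eta(t)$ for all $t>0$. Integrating in $t$, we get
\begin{equation}\label{eq:dom}
\|P(\phi\circ\eta)\|\le C_0\int\phi\circ\eta
\end{equation}
for every continuous non-decreasing $\phi$ with $\phi(0)=0$. Next, $j<k<\sigma$ implies $\xi_j\le m$ and $\xi_{k-j-1}\circ F^{j+1}\le m$. Hence, for bounded $g,g'\ge0$,
\begin{equation}\label{eq:two}
\int\sum_{j<k<\sigma}(g\circ F^j)(g'\circ F^k)\le\int g'\,UP(g\,U1)\le\|U1\|^2\|Pg\|\int g'.
\end{equation}
In particular $\int(J-1)_+\le\int\binom J2=O(p^2)=o(p)$.

Let $\eps=1/6$, and let $D'$ be the part of $D_\delta$ on which $y^{(k)}\le\eps$ for all $k<\sigma$. On $D_\delta\setminus D'$ we have $\sum_{j\ne k}1_{\{y^{(j)}>\eps\}}y^{(k)}>\delta$, and on $D'$ we have $\sum_{j\ne k}y^{(j)}y^{(k)}\ge1-\eps$. Both sums run over $j,k<\sigma$. So \eqref{eq:dom} and \eqref{eq:two} give
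\[
\mu(D_\delta\setminus D')=O(\theta p)=o(p),\qquad \mu(D')=O(\theta^2).
\]
We claim that also $\mu(D')=O(\rho^3)$. This will prove \eqref{eq:goal}, because $\theta^2\wedge\rho^3\le\theta^{4/3}\rho=o(p)$.

Let $l=\lfloor b^\eta(r)/(2C_0)\rfloor$. By Lemma \ref{Lem:exp} with $t=m/L$, and by \eqref{eq:R},
\[
\mu(\sigma>l)\le e^L\int e^{-L\xi_l/m}\le C\exp\Big(L-\frac{cl}{b^\xi(m/L)}\Big)=O(e^{-3L})=O(\rho^3).
\]
Let $z=y\wedge\eps$. On $D'\cap\{\sigma\le l\}$ we have $\sum_{k<l}z\circ F^k>1$. Choose $\lambda=6\log(1/\rho)$, so that $e^{\lambda\eps}=1/\rho$. Since $(e^x-1-x)/x^2$ is increasing,
\[
e^{\lambda z}-1\le\lambda z+\frac{z^2}{\eps^2\rho}.
\]
Moreover $\int z\le1/b^\eta(r)$, and Karamata's theorem gives
\[
\int z^2\le\frac2{r^2}\int_0^rtq^\eta(t)\,dt\sim2q^\eta(r).
\]
By Markov's inequality and \eqref{eq:dom},
\begin{align*}
\mu(D'\cap\{\sigma\le l\})&\le e^{-\lambda}\|Pe^{\lambda z}\|^l\le\exp\Big(-\lambda+lC_0\int(e^{\lambda z}-1)\Big)\\
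&\le\exp(-\lambda/2+O(1))=O(\rho^3).
\end{align*}
This proves the claim.
\end{proof}

\section{Proofs of Theorems \ref{Thm:Z} and \ref{Thm:Q}}\label{Sec:Z}

\begin{proof}[Proof of Theorem \ref{Thm:Z}]
For integers $0\le m\le n$, splitting according to the last visit gives
\[
\nu(Z_n\le m)=\nu(\psi>n)+\Sigma(m,n),\qquad \Sigma(m,n)=\sum_{k=0}^m\int_{Y\cap\{\varphi>n-k\}}\hat T^ku\,d\mu.
\]
Let $I(m,n)$ be the left-hand side of \eqref{eq:avg}. Then
\begin{equation}\label{eq:sandwich}
\Sigma(m,n+m)\le I(m,n)\le\Sigma(m,n)\le I(m,n-m).
\end{equation}
Since $q(n\pm m)\sim q(n)$ when $m/n\to0$, conditions \eqref{eq:avg} and \eqref{eq:DL2} are equivalent. Under \eqref{eq:tail} they are equivalent to \eqref{eq:DL}, because $a(m)\to\infty$.

If \eqref{eq:tail} fails, take $n_j\to\infty$ with $\nu(\psi>n_j)/q(n_j)\to\infty$. If $m_j\to\infty$ slowly enough, then $m_j/n_j\to0$ and $a(m_j)q(n_j)=o(\nu(\psi>n_j))$. So \eqref{eq:DL} fails.

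Uniformity of $Y$ for $u$ clearly implies \eqref{eq:avg}. For the last assertion, note that $\sum_{k\le m}\hat T^ku=\sum_{j\le m}U_{m-j}G_j^\nu$ on $Y$. Thus, for $m\ge K$,
\[
U_{m-K}G^\nu-\Big\|\sum_{j>K}G_j^\nu\Big\|\,U_m1\le\sum_{k\le m}\hat T^ku\le U_mG^\nu\quad\text{on }Y.
\]
Divide by $a(m)$, and let first $m$ and then $K$ tend to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Q}]
(1) We have $P^k1_{\{\varphi_k>m\}}\le k\|H_m\|/b(m)$, and therefore
\[
U_m1\ge\sum_{k\ge0}\Big(1-\frac{k\|H_m\|}{b(m)}\Big)_+\ge\frac{b(m)}{2\|H_m\|}.
\]
Also $C(K+1)\sum_{k\le m}\hat T^kG\ge U_{m-K}1$ on $Y$. Now use the middle inequality of \eqref{eq:sandwich} with $u=G$.

For (2) and (3), let $Y$ be the space of sequences $\omega=(\omega_0,\omega_1,\dots)$ of positive integers. Let the coordinates be independent with $\mu(\omega_j\ge k)=k^{-\alpha}$, and let $F$ be the shift. The Kakutani tower over $F$ with a non-integrable height function $\varphi$ is a CEMPT of an infinite measure space \cite[\S1.5]{Aa97}. Its return time to the base $Y$ is $\varphi$, and its return map is $F$. Here
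\[
Pu(\omega)=\sum_{i\ge1}\big(i^{-\alpha}-(i+1)^{-\alpha}\big)\,u(i,\omega_0,\omega_1,\dots).
\]
Put $v(t)=\int\omega_0\wedge t\sim t^{1-\alpha}/(1-\alpha)$. Let $n$ be large and $m=\lfloor\frac12\log n\rfloor$. On $Y\cap\{Z_n\le m\}$ there is $k\le m$ with
\begin{equation}\label{eq:k}
\varphi_k\le m,\qquad\varphi\circ F^k>n-m.
\end{equation}

(2) Take $\varphi=\omega_0\vee\lceil\log\omega_1\rceil$. Then $q(n)\sim n^{-\alpha}$ and
\[
v(n)\le P(\varphi\wedge n)\le v(n)+\lceil\log\omega_0\rceil.
\]
So $H_n\ge1/2$ on $Y$ for large $n$, and $H_n\to1_Y$ in every $L^p$ with $p<\infty$. In \eqref{eq:k}, either $\omega_{k+1}>e^{n-m}$ or $\omega_k>n-m$. The latter forces $k=0$, since otherwise $\varphi\circ F^{k-1}\ge\log(n-m)>m$. Hence
\[
\mu_{1_Y}(Z_n\le m)\le(m+1)e^{-\alpha(n-m)}+(n-m)^{-\alpha}=O(q(n))=o(a(m)q(n)).
\]

(3) Let $E=\{\omega_j>e^j\text{ for some }j\ge0\}$. The numbers $\mu(\omega_j>e^j)$ lie in $(0,1)$ and are summable, so $0<\mu(E)<1$. Take $g=1+1_E$ and $\varphi=\omega_0\cdot g\circ F$. Then
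\[
P(\varphi\wedge n)=g\,v(n/g)\sim g^\alpha v(n)
\]
uniformly on $Y$. Thus $q\in\RV_{-\alpha}$, and (A3) and (A4) hold with $H=g^\alpha/\int g^\alpha$. In \eqref{eq:k} we have $\omega_k>(n-m)/2>e^k$, so $Y\cap\{Z_n\le m\}\subset E$. Consequently
\[
\mu_{1_Y}(Z_n\le m)=\Big(2^{-\alpha}\int g^\alpha\Big)\mu_H(Z_n\le m).
\]
By Corollary \ref{Cor:Z}, the ratio \eqref{eq:ratio} tends to $2^{-\alpha}\int g^\alpha\in(0,1)$.
\end{proof}

\section{Proofs of Theorems \ref{Thm:SY} and \ref{Thm:SA}}\label{Sec:S}

We start with Theorem \ref{Thm:SA}, since it implies the first part of Theorem \ref{Thm:SY}.

\begin{proof}[Proof of Theorem \ref{Thm:SA}]
Fix an admissible sequence and put $r=n-m$. Let $\pi=T^\psi$, $\chi=\psi1_B$ and $\zeta=S_\psi f$.

\emph{Step 1: reduction to a stopped sum.} The orbit of $x$ visits $Y$ at the times $t_j=\psi(x)+\varphi_j(\pi x)$, $j\ge0$, and $S_{t_j}f(x)=\zeta(x)+\xi_j(\pi x)$. Let $\tau$ be the least $k$ with $S_kf(x)>m$. Let $s$ be the least $j$ with $t_j\ge\tau$. Then $s$ is the value of $\sigma(m-\zeta(x))$ at $\pi x$.

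If $\tau<t_s$, then $T^\tau x\notin Y$ and $f(T^\tau x)>0$. So $T^\tau x\in A$, and the orbit stays in $A$ during $[\tau,t_s)$. In every case the time spent outside $A$ during $[0,\tau)$ therefore equals that during $[0,t_s)$, which is $\chi(x)+\eta_s(\pi x)$. Let $\Delta(x)$ be the time spent in $A$ during $[0,\tau)$. Since $S_nf\le m$ means $\tau>n$, we obtain
\begin{equation}\label{eq:event}
\{S_nf\le m\}=\{x:\chi(x)+\Lambda_{m-\zeta(x)}(\pi x)>n-\Delta(x)\}.
\end{equation}
We have $0\le\Delta\le1+m/\inf_Af$, and $|\Delta-m|\le1$ if $f=1_A$. By admissibility, $n-\Delta=(1+o(1))r$ uniformly in $x$.

\emph{Step 2: two-sided bounds.} Put $\bar p=a^\xi(m)q^\eta(r)$ and $\omega_K=\|\sum_{k>K}G^\nu_k\|$, so that $\omega_K\to0$. For $E\subset Y$,
\[
\nu(\pi\in E)=\mu_{G^\nu}(E),\qquad \nu(\psi>K,\ \pi\in E)\le\omega_K\,\mu(E).
\]
By Lemmas \ref{Lem:range} and \ref{Lem:jump}, for fixed $\lambda>0$ and $K'\ge0$,
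\[
\mu_{G^\nu}(\Lambda_{m-K'}>\lambda r)\sim\lambda^{-\alpha}\bar p,\qquad \mu(\Lambda_m>\lambda r)\le(C+o(1))\lambda^{-\alpha}\bar p.
\]
Fix $\delta,\eps\in(0,1)$ and $K$, and let $K'=K\sup f$. Far enough along the sequence, the event \eqref{eq:event} contains the two disjoint events
\[
\{\chi>(1+\delta)r\},\qquad\{\psi\le K,\ \Lambda_{m-K'}\circ\pi>(1+\eps)r\},
\]
and is contained in
\[
\{\chi>(1-\delta)r\}\cup\{\Lambda_m\circ\pi>(1-\eps)r\}\cup\{\psi>K,\ \Lambda_m\circ\pi>\delta r/2\}.
\]
Hence
\begin{align*}
\nu(S_nf\le m)&\ge d((1+\delta)r)+\big((1+\eps)^{-\alpha}-C\omega_K-o(1)\big)\bar p,\\
\nu(S_nf\le m)&\le d((1-\delta)r)+\big((1-\eps)^{-\alpha}+C(2/\delta)^\alpha\omega_K+o(1)\big)\bar p.
\end{align*}
As $\eps$ and $K$ are arbitrary, for each fixed $\delta$ we get
\begin{equation}\label{eq:final}
d((1+\delta)r)+(1-o(1))\bar p\le\nu(S_nf\le m)\le d((1-\delta)r)+(1+o(1))\bar p.
\end{equation}

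\emph{Step 3: conclusion.} If $d=O(q^\eta)$, the $d$-terms in \eqref{eq:final} are $o(\bar p)$, and \eqref{eq:L} follows. If $d$ is regularly varying, let $\delta\to0$ to get the last assertion.

If $d\ne O(q^\eta)$, choose integers $r_j\to\infty$ with $d(2r_j)/q^\eta(r_j)\to\infty$. Let integers $m_j$ tend to $\infty$ slowly enough. Then $(m_j,m_j+r_j)$ is admissible by Lemma \ref{Lem:range}(a), and $\bar p=o(d(2r_j))$. By \eqref{eq:final}, the estimate \eqref{eq:L} fails along this sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:SY}]
(1) Take $A=\emptyset$ and $f=1_Y$ in Theorem \ref{Thm:SA}. Then $\xi=1$ and $\eta=\varphi$, with $H^\xi_t=1$ and $a^\xi(t)=t$ for $t\ge1$. By Proposition \ref{Prop}, $\xi$ is tame and $G^\nu$ is $\xi$-uniform. By Lemma \ref{Lem:range}, the admissible sequences are exactly those in \eqref{eq:DK}, and along them $n-m\sim n$.

(2) Sufficiency follows from (1). Conversely, assume \eqref{eq:DK} for $\mu_{1_Y}$. Let $t\to\infty$ and $kq(t)\to0$, and put $m=2k+\lceil q(t)^{-1/2}\rceil$. Then $m\to\infty$ and $mq(t)\to0$.

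On $Y$ we have $\{S_n^Y<m\}=\{\varphi_m>n\}$. So $\mu(\varphi_m>st)\sim s^{-\alpha}mq(t)$ for each $s>0$. For the clock $\varphi$ we have $\Phi_t\sim\Gamma(1-\alpha)q(t)$, and Fatou's lemma gives
\[
\int(1-e^{-\varphi_m/t})=\int_0^\infty e^{-s}\mu(\varphi_m>st)\,ds\ge(1-o(1))\,m\Phi_t.
\]
Put $c_j=\int(1-e^{-\varphi_j/t})\cdot(1-e^{-\varphi/t})\circ F^j$. By telescoping,
\[
\sum_{j<m}c_j=m\Phi_t-\int(1-e^{-\varphi_m/t})=o(mq(t)).
\]
The $c_j$ are non-decreasing, because $\varphi_{j+1}\ge\varphi_j\circ F$ and $F$ preserves $\mu|_Y$. As $k\le m/2$, it follows that $c_k=o(q(t))$. Finally,
\[
c_k\ge(1-e^{-1})^2\mu(\varphi_k>t,\ \varphi\circ F^k>t),
\]
so $\varphi$ is non-clustering.
\end{proof}

\section{Applications to Thaler's maps}\label{Sec:Thaler}

\begin{Asmp}\label{Asmp}
The map $T:[0,1]\to[0,1]$ has two increasing branches, given by $C^2$ bijections $T_0:[0,c]\to[0,1]$ and $T_1:[c,1]\to[0,1]$ with inverses $f_0$ and $f_1$. We assume:
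\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_0'(0)=T_1'(1)=1$, $T_0''>0$ on $(0,c]$, and $T_1''<0$ on $[c,1)$;
\item the sequences $x_0(n)=f_0^n(1)$ and $x_1(n)=1-f_1^n(0)$ are regularly varying with indices $-\alpha_0$ and $-\alpha_1$, where $\alpha_0,\alpha_1\in[0,1]$.
\end{enumerate}
\end{Asmp}

Condition (ii) holds with $\alpha_i=1/p_i$ if $Tx-x$ and $1-x-T(1-x)$ are regularly varying at $0$ with indices $1+p_0$ and $1+p_1$; see \cite[Lemma 5]{Tha02}. In \cite[Section 8]{Sera} these two functions are asymptotically proportional and $p_0=p_1>1$.

We use two results of Thaler, which need only (i). First, $T$ is a CEMPT for a measure $d\mu=h\,dx$, where $h$ is positive and continuous on $(0,1)$, and every neighbourhood of $0$ or $1$ has infinite measure \cite{Tha83}. Second, by \cite{Tha95} there are constants $\kappa_m$ such that, for every Riemann integrable $v$ on $[0,1]$,
\begin{equation}\label{eq:Thaler}
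\frac1{\kappa_m}\sum_{k\le m}\hat T^k(v/h)\to\int_0^1v\,dx\quad\text{uniformly on compact subsets of }(0,1).
\end{equation}

Let $x_*\in(0,c)$ have period $2$. Choose $c_0\in(0,x_*]$ and $c_1\in[Tx_*,1)$, and put
\[
A_0=[0,c_0),\qquad Y=[c_0,c_1],\qquad A_1=(c_1,1].
\]
Then $A_i\cap T^{-1}A_{1-i}=\emptyset$. Normalize $h$ so that $\mu(Y)=1$, and set
\[
q_i(n)=\frac{h(c)\,x_i(n)}{T_{1-i}'(c)},\qquad a_i(m)=\frac m{\Gamma(1+\alpha_i)\Gamma(2-\alpha_i)\sum_{k\le m}q_i(k)}.
\]

\begin{Thm}\label{Thm:Thaler}
Under Assumption \ref{Asmp} we have $q\sim q_0+q_1\in\RV_{-(\alpha_0\wedge\alpha_1)}$. Let $d\nu=v\,dx$ be a probability. Suppose that $v$ is continuous a.e.\ and $v(x)\le\bar v(x\wedge(1-x))$, where $\bar v$ is non-increasing and integrable on $(0,1/2]$. Put
\[
d_0(n)=\nu([0,f_0^nc_0]),\qquad d_1(n)=\nu([f_1^nc_1,1]).
\]
\begin{enumerate}
\item Each of \eqref{eq:DL} and \eqref{eq:DK} holds if and only if $d_0+d_1=O(q)$.
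\item For $i=0,1$, the estimate
\[
\nu(S_n^{A_i}\le m)\sim a_i(m)\,q_{1-i}(n-m)
\]
holds along all sequences of integer pairs admissible for $f=1_{A_i}$ if and only if $d_{1-i}=O(q_{1-i})$.
\end{enumerate}
In particular, all these estimates hold if $v$ is Riemann integrable on $[0,1]$. In general \eqref{eq:DL2} holds, with $\nu(\psi>n)=d_0(n)+d_1(n)$. The two-term estimates of Theorems \ref{Thm:SY} and \ref{Thm:SA} hold when $d_0+d_1$, respectively $d_{1-i}$, is regularly varying.
\end{Thm}

\begin{proof}
Let $\xi^i=S_\varphi1_{A_i}$, so that $\varphi=1+\xi^0+\xi^1$ on $Y$. For $f=1_{A_i}$ the clocks \eqref{eq:clocks} are $\xi^i$ and $1+\xi^{1-i}$. We verify the hypotheses of Section \ref{Sec:Main}. The computations are written for the fixed point $0$; those for $1$ are symmetric.

\emph{Step 1: tails and non-clustering.} Let $I=[c_0,Tc_0)\subset Y$. For $k\ge1$,
\[
A_0\cap\{\psi=k\}=f_0^kI,\qquad D_k:=\{\xi^0=k\}=f_1f_0^kI.
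\]
The function $g_k=(f_0^k)'$ is non-increasing, since $f_0$ is increasing and concave. By the chain rule,
\[
\frac{g_k(c_0)}{g_k(Tc_0)}=\frac{f_0'(f_0^{k-1}c_0)}{f_0'(Tc_0)}\le\max T_0'.
\]
Thus $g_k\le C|f_0^kI|$ on $I$, where $|\cdot|$ denotes length. So the $\mu$-probability densities $\phi_k=1_Ig_k/(h|f_0^kI|)$ are uniformly bounded. Now
\[
P1_{D_k}=1_I\,\frac{g_k}h\cdot\big((h\circ f_1)f_1'\big)\circ f_0^k.
\]
The last factor lies between positive constants and tends to $h(c)/T_1'(c)$ uniformly on $I$. Hence
\begin{equation}\label{eq:Dk}
\|P1_{D_k}\|\le C\mu(D_k),\qquad\Big\|\frac{P1_{D_k}}{\mu(D_k)}-\phi_k\Big\|\to0,\qquad\mu(D_k)\sim\frac{h(c)|f_0^kI|}{T_1'(c)}.
\end{equation}
Since $f_0'(0)=1$, we have $\sum_{k>n}|f_0^kI|=f_0^nc_0\sim x_0(n)$. It follows that $q^{\xi^i}\sim q_i$ and $q\sim q_0+q_1$.

Let $\eta$ be $\varphi$ or $1+\xi^i$. By \eqref{eq:Dk}, $\|P1_{\{\eta>t\}}\|=O(q^\eta(t))$, and integrating gives $\|H^\eta_t\|=O(1)$. So $\eta$ is non-clustering, by definition or by Proposition \ref{Prop}(4).

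\emph{Step 2: averages of Riemann integrable functions.} By \eqref{eq:one} with $\xi=\varphi$, we have $\int(\varphi\wedge m)U_m1\le2m$. Together with \eqref{eq:Thaler} for $h1_Y$, this gives $\kappa_m=O(b(m))$. Hence $\varphi$ is tame. Let $G$ be Riemann integrable on $Y$. By \eqref{eq:Thaler}, $\|U_m(G-\int G)\|=o(b(m))$, and Proposition \ref{Prop}(3) yields
\begin{equation}\label{eq:Riemann}
\Big\|M_NG-\int G\Big\|\to0\qquad(N\to\infty).
\end{equation}

\emph{Step 3: averages of entrance densities.} Divide $I$ into $l$ intervals $I_1,\dots,I_l$ of equal length. On $I$, the function $h\phi_k$ is monotone with values in $[0,C]$. It therefore lies between two functions which are constant on each $I_j$, take values in $[0,C]$, and have Lebesgue integrals differing by at most $C/l$. Applying \eqref{eq:Riemann} to the $l$ functions $1_{I_j}/h$, we find
\[
\limsup_{N\to\infty}\sup_k\|M_N\phi_k-1\|\le C/l.
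\]
As $l$ is arbitrary, the left-hand side is $0$.

Let $\xi$ be $\xi^0$, $\xi^1$ or $\varphi$. Then $H^\xi_t$ is a convex combination of the functions $P1_D/\mu(D)$, where $D$ runs over the non-null sets among $\{\xi^i=k\}$ ($i=0,1$, $k\ge1$) and $Y\cap\{\varphi=1\}$. The weight of each single $D$ tends to $0$, because $w^\xi(t)\to\infty$. By \eqref{eq:Dk},
\[
\lim_{N\to\infty}\limsup_{t\to\infty}\|M_NH^\xi_t-1\|=0.
\]
Now Proposition \ref{Prop}(1) shows that $\xi$ is tame. By \eqref{eq:Riemann} and Proposition \ref{Prop}(2), every Riemann integrable probability density on $Y$ is $\xi$-uniform.

\emph{Step 4: the initial distribution.} We have $G^\nu_0=1_Yv/h$. For $k\ge1$, the contribution of $A_0$ to $G^\nu_k$ is $1_I(v\circ f_0^k)g_k/h$. These functions are bounded and a.e.\ continuous, hence Riemann integrable on $Y$. For large $k$ the last one is everywhere at most
\[
C\bar v(f_0^kc_0)|f_0^kI|\le C'\bar v(f_0^kc_0)|f_0^{k+1}I|\le C'\int_{f_0^{k+1}I}\bar v\,dx,
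\]
which is summable in $k$. Thus $\nu$ is regular, and $G^\nu$ is Riemann integrable as a uniform limit of such functions.

Finally, $\nu(A_i\cap\{\psi>n\})=d_i(n)$, and $d_i=O(q_i)$ if $v$ is bounded. The assertions now follow from Theorems \ref{Thm:Z}, \ref{Thm:SY} and \ref{Thm:SA}.
\end{proof}

\begin{Rem}
For Boole's transformation, the normalized density is
\[
h(x)=\big(x^{-2}+(1-x)^{-2}\big)/\sqrt2.
\]
Also $T_i'(1/2)=8$ and $x_i(n)\sim(2n)^{-1/2}$. So $q_i(n)\sim1/(2\sqrt n)$, which gives Example \ref{Ex:new}.

If instead $T''(0)>0>T''(1)$, then $q_i(n)\sim C_i/n$ with constants $C_i>0$. For every Riemann integrable initial density, Theorem \ref{Thm:Thaler} and Remark \ref{Rem:range} give
\[
\nu(Z_n\le m)\sim\frac m{n\log m},\qquad\nu(S_n^{A_i}\le m)\sim\frac{C_{1-i}}{C_i}\,\frac m{n\log m}
\]
as $m\to\infty$ and $m/n\to0$.
\end{Rem}

\end{document}
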